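\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\chargp[1]{\widehat{#1}}
\newcommand\tX{\widetilde X}
\newcommand\dbar{\bar\partial}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Alb}{Alb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\heading[1]{\smallskip\noindent{\bf #1}}

\title{A Direct Proof of the Binomial Criterion\\ for K\"ahler Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hironaka's binomial criterion says that each irreducible component of an
Alexander stratum of a K\"ahler group is cut out by binomials. It was
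obtained from the structure theorems of Arapura and Simpson. We prove it
directly, in about a page, by splitting a twisted $1$-form into types and
using the linear independence of exponential functions. We then give an
elementary proof that the constants in the binomials are roots of unity,
so that the strata are finite unions of torsion translates of subtori.
Only classical results are assumed.
\end{abstract}

\noindent{\bf A.M.S. classification.} Primary: 14F35, 32J27. Secondary: 20J06.

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold with fundamental group
$\Gamma$. From a presentation of $\Gamma$ one can compute a descending
sequence of algebraic sets $V_i(\Gamma)$ of characters, the {\it Alexander
strata}. The main result of Hironaka's paper \cite{Hir} (Theorem 4.3.2 and
Corollary 4.3.3 there) is that, for every $i$, each irreducible component
of $V_i(\Gamma)$ is defined by a binomial ideal, and is in fact a {\it
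rational plane}, that is, a translate of a subtorus by a character of
finite order. In \cite{Hir} the strata are identified with jumping loci
for cohomology, and the structure of these loci is quoted from Arapura
\cite{Ar} and Simpson \cite{Sim:Subs}. Our purpose is to give a short
proof of the whole statement, the quoted part included.

Section 2 contains the definitions and the passage from Fox calculus to
cohomology.

In section 3 we prove the binomial criterion. Results of this kind go back
to Green and Lazarsfeld \cite{GL1,GL2} and Beauville \cite{Beau}; a recent
treatment by deformation theory is \cite{CDHP}. The proof closest to ours
is that of \cite{Ar,Sim:Subs}, which builds on an idea of Deligne. It
identifies characters with Higgs line bundles, compares the two cohomology
theories, rescales the Higgs field, and classifies the subvarieties
invariant under the resulting real flow. We keep the idea of rescaling a
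$1$-form, but apply it to the flat connection itself. This gives an entire
curve of characters, along which the first cohomology is seen to be
constant from three equations (3.1). A single such curve determines the
ideal of a component (3.2).

In section 4 we show that the translating characters can be taken of
finite order. Simpson \cite{Sim:Subs} proved this for projective $X$ by
transcendence theory. The K\"ahler case is due to Campana \cite{Cam}, and
Wang \cite{Wang} treated all degrees using Hodge modules. We follow the
strategy of Delzant \cite{Del}: a valuation produces a map to a curve, and
Kronecker's theorem handles the characters that no valuation detects.
Delzant obtains the map from Simpson's Lefschetz theorem for $1$-forms
\cite{Sim:Lef}, or from harmonic maps to trees \cite{GS}. He also uses
Beauville's theorem on nonunitary characters and finiteness theorems for
metabelian groups and for fibrations. We need none of these results. The
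main saving is in 4.1. There we prove the small part of the Lefschetz
theorem that matters here, the connectedness of sublevel sets, without the
global patching or flow constructions of \cite{Sim:Lef,Liu}. The proof is
completed in 4.2 and 4.3, and the full statement is Theorem \ref{main}.

In section 5 we recover Hironaka's examples of groups that are not K\"ahler.

\section{Fox Calculus and Jumping Loci}

\subsection{Notation.}

Let $\Gamma=\langle x_1,\dots,x_r : R_1,\dots,R_s\rangle$, with
abelianization $\ab(\Gamma)$. The character group
$\chargp\Gamma=\mathrm{Hom}(\Gamma,\C^*)$ has coordinate ring
$\C[\ab(\Gamma)]$, with basis the functions
$t^\lambda:\rho\mapsto\rho(\lambda)$ for $\lambda\in\ab(\Gamma)$. An ideal
is {\it binomial} if it has generators of the form $t^\lambda-u$ with
$u\in\C^*$. The ideal of $\chargp\Gamma$ in $(\C^*)^r$ is generated by the
binomials $\ab(R_k)-1$, so a binomial ideal of $\C[\ab(\Gamma)]$ pulls back
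to a binomial ideal of Laurent polynomials.

The Fox partials $D_j$ map the free group $F_r$ to
$\Z[t_1^{\pm1},\dots,t_r^{\pm1}]$. They are determined by
$D_j(x_k)=\delta_{jk}$ and $D_j(vw)=D_j(v)+\ab(v)D_j(w)$, where
$\ab(x_j)=t_j$. In terms of the {\it Alexander matrix} $M=[D_j(R_k)]$, the
strata are
$$
V_i(\Gamma)=\{\rho\in\chargp\Gamma : \rank M(\rho)<r-i\}.
$$

\subsection{Crossed homomorphisms.}

Let $K$ be a field and $\rho:\Gamma\to K^*$ a character. Write
$C^1(\Gamma,\rho)$ for the space of maps $z:\Gamma\to K$ with
$z(\gamma\gamma')=z(\gamma)+\rho(\gamma)z(\gamma')$. This identity says that
$$
\gamma\cdot w=\rho(\gamma)w+z(\gamma)
$$
is an action of $\Gamma$ on $K$. The action has a fixed point exactly when
$z$ is a multiple of $\rho-1$, and $H^1(\Gamma,\rho)$ is the quotient of
$C^1(\Gamma,\rho)$ by these multiples. The {\it jumping loci} are
$$
W_i(\Gamma)=\{\rho\in\chargp\Gamma:\dim H^1(\Gamma,\rho)\ge i\}.
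$$

\begin{lemma}\label{fox}
We have $\dim C^1(\Gamma,\rho)=r-\rank M(\rho)$. Hence
$\dim H^1(\Gamma,\rho)$ is unchanged by extension of $K$, and
$$
V_i(\Gamma)\subset W_i(\Gamma)\subset V_i(\Gamma)\cup\{\chargp1\}.
$$
\end{lemma}

\begin{proof}
On $F_r$ the values $z(x_j)$ are arbitrary, and
$z(v)=\sum_jD_j(v)(\rho)z(x_j)$ for every word $v$. The action of $F_r$ on
$K$ descends to $\Gamma$ if and only if all $z(R_k)$ vanish. This gives
the formula. The multiples of $\rho-1$ form a line unless $\rho$ is the
trivial character $\chargp1$, and the rest follows.
\end{proof}

Thus $W_i(\Gamma)$ is an algebraic set defined over $\Q$, and every
irreducible component of $V_i(\Gamma)$ is a component of $W_i(\Gamma)$.

\section{Binomial equations.}

In sections 3 and 4, $\Gamma$ is the fundamental group of a compact
connected K\"ahler manifold $X$, with universal cover $\tX$. A holomorphic
$1$-form $\omega$ on $X$ is closed. We write $f:\tX\to\C$ for a primitive
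and $\ell:\Gamma\to\C$ for its period homomorphism, so that
$$
f(\gamma x)=f(x)+\ell(\gamma).
$$
By the Hodge decomposition, every homomorphism $\Gamma\to\R$ equals
$\re\ell$ for some $\omega$.

\subsection{A curve of characters.}

Let $\chi$ be a unitary character. The forms $\eta$ on $\tX$ with
$\gamma^*\eta=\chi(\gamma)\eta$ are the forms on $X$ with values in a flat
Hermitian line bundle. The Hodge theorem and the K\"ahler identity
$\Delta_\partial=\Delta_{\dbar}$ hold for them just as for ordinary forms.
We use three standard consequences. A $\dbar$-closed form is the sum of a
harmonic form and a $\dbar$-exact one. A $\dbar$-closed $(p,0)$-form is
harmonic. A harmonic form is killed by $\partial$ and $\dbar$, and is zero
if it is $\partial$-exact or $\dbar$-exact.

\begin{lemma}\label{curve}
Let $\chi$ be unitary and put $\rho_\tau=\chi e^{\tau\ell}$. Then
$\dim H^1(\Gamma,\rho_\tau)$ is the same for all $\tau\in\C^*$.
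\end{lemma}

\begin{proof}
By de Rham's theorem, $H^1(\Gamma,\rho_\tau)$ is computed by the
$\rho_\tau$-equivariant forms on $\tX$. Dividing them by $e^{\tau f}$, we
get the $\chi$-equivariant forms with differential
$d_\tau=d+\tau\omega\wedge$. A form $\alpha+\beta$, with $\alpha$ of type
$(1,0)$ and $\beta$ of type $(0,1)$, is $d_\tau$-closed when
$$
\dbar\beta=0,\qquad
\dbar\alpha+\partial\beta+\tau\omega\wedge\beta=0,\qquad
\partial\alpha+\tau\omega\wedge\alpha=0.
$$
Subtracting some $d_\tau\varphi$, we may assume that $\beta$ is harmonic.
Then $\partial\beta=0$, and applying $\partial$ to the middle equation
gives $\dbar\partial\alpha=0$. The $(2,0)$-form $\partial\alpha$ is
therefore harmonic, and so is zero. Thus the closed forms with $\beta$
harmonic make up the space
$$
Z_\tau=\{\alpha+\beta\ :\ \beta\text{ harmonic},\ \
\partial\alpha=\omega\wedge\alpha=0,\ \
\dbar\alpha+\tau\omega\wedge\beta=0\}.
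$$
If $d_\tau\varphi\in Z_\tau$, then $\dbar\varphi$ is harmonic, so
$\dbar\varphi=0$ and hence $d\varphi=0$. The exact elements of $Z_\tau$
therefore form the space $B=\{\varphi\omega:d\varphi=0\}$, which does not
depend on $\tau$. The map $\alpha+\beta\mapsto\tau\alpha+\beta$ induces an
isomorphism $Z_1/B\to Z_\tau/B$.
\end{proof}

\subsection{The ideal of a component.}

Let $V$ be an irreducible component of $W_i(\Gamma)$. Let
$L\subset\ab(\Gamma)$ be the subgroup of those $\lambda$ for which
$t^\lambda$ is constant on $V$, and call the constant $u_\lambda$.

\begin{theorem}\label{binomial}
The ideal of $V$ is generated by the binomials $t^\lambda-u_\lambda$,
$\lambda\in L$. Moreover, $|u_\lambda|=1$ for all $\lambda\in L$, and
$\ab(\Gamma)/L$ is torsion free.
\end{theorem}

\begin{proof}
For $\lambda\notin L$, the function $t^\lambda$ is an open map on the
smooth locus of $V$, so $|t^\lambda|\ne1$ on a dense open subset. By
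Baire's theorem there is a $\rho\in V$, lying on no other component of
$W_i(\Gamma)$, with $|\rho(\lambda)|\neq1$ for all $\lambda\notin L$.

Choose $\omega$ with $\re\ell=\log|\rho|$. Then $\chi=\rho e^{-\ell}$ is
unitary and $\rho=\rho_1$. By Lemma \ref{curve}, $\rho_\tau$ lies in
$W_i(\Gamma)$ for $\tau\ne0$. It therefore lies in $V$ for $\tau$ near
$1$, and hence for all $\tau\in\C$ by analytic continuation. For
$\lambda\in L$ we get $\chi(\lambda)e^{\tau\ell(\lambda)}=u_\lambda$ for
all $\tau$, so $\ell(\lambda)=0$ and $|u_\lambda|=1$. For
$\lambda\notin L$ we have $\ell(\lambda)\ne0$ by the choice of $\rho$.
Thus $\ell$ embeds $\ab(\Gamma)/L$ in $\C$.

Now let $\sum a_\lambda t^\lambda$ vanish on $V$. Reducing it modulo the
binomials, we may assume that its exponents lie in distinct cosets of $L$.
Evaluation at $\rho_\tau$ gives
$$
\sum a_\lambda\chi(\lambda)e^{\tau\ell(\lambda)}=0
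\qquad\text{for all }\tau\in\C.
$$
The numbers $\ell(\lambda)$ are distinct, so every $a_\lambda$ is zero.
\end{proof}

With Lemma \ref{fox}, this proves the binomial criterion
\cite[Corollary 4.3.3]{Hir}.

\section{Rational planes.}

It remains to show that the $u_\lambda$ are roots of unity.

\subsection{Sublevel sets and pencils.}

Let $\omega\neq0$ be a holomorphic $1$-form, and put
$$
Y_c=\{x\in\tX:\re f(x)<c\}.
$$
Say that $\omega$ {\it comes from a pencil} if it is the pullback of a
$1$-form by a holomorphic map $p:X\to C$, with connected fibers, onto a
compact Riemann surface. Proposition \ref{connected} below is a weak form
of Simpson's Lefschetz theorem \cite{Sim:Lef}. The use of a quotient of
the Albanese torus and of a neighborhood of the zeros of $\omega$ also
goes back to that paper.

We will use Ehresmann's theorem in the following form: a proper submersion
is a locally trivial bundle, provided that its restriction to the boundary
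of the source, if there is one, is also a submersion.

\begin{lemma}\label{pencil}
Suppose that on some nonempty open subset of $X$ we have $\omega=dh$,
where $h$ is a proper map to a disk. Then $\omega$ comes from a pencil.
\end{lemma}

\begin{proof}
Let $F$ be a component of a nonempty regular fiber of $h$. Let $A$ be the
quotient of $\Alb(X)$ by the image of $\Alb(F)$, and let $q:X\to A$ be the
natural map. As $\omega$ restricts to zero on $F$, it is pulled back from
$A$. In particular $q$ is not constant.

The map $q$ contracts $F$. The neighboring fiber components of $h$ are
compact and are sent into a coordinate ball, so they are contracted too.
Thus $q$ has rank at most one on an open set, and hence everywhere. By
Remmert's proper mapping theorem $q(X)$ is a curve, and the Stein
factorization of $q$ gives $p$.
\end{proof}

\begin{lemma}\label{local}
Suppose that $\omega$ does not come from a pencil. If $\re f(x)=c$, then
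$x$ has a neighborhood $U$ such that $U\cap Y_c$ is connected.
\end{lemma}

\begin{proof}
We may assume $f(x)=0$. If $df(x)\ne0$, then $f$ is a local coordinate and
the claim is clear. So let $x$ lie over the zero set $\Sigma$ of $\omega$.
Local primitives of $\omega$ are locally constant on the compact analytic
set $\Sigma$. Those that vanish on $\Sigma$ therefore patch to a primitive
$h$ on a neighborhood of $\Sigma$.

Take a smooth real function $\psi$, compactly supported in this
neighborhood and equal to $1$ on $\Sigma$. By Sard's theorem, some
$a\in(0,1)$ is a regular value both of $\psi$ and of its restriction to
the manifold $h^{-1}(0)\setminus\Sigma$. The restriction of $h$ to the
compact manifold $\{\psi=a\}$ is then a submersion over $0$, and hence
over a small open disk $\Delta$ centered at $0$. Let $T$ be the component
of $\{\psi\ge a\}\cap h^{-1}(\Delta)$ containing the image of $x$. It is a
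manifold with boundary, and $h:T\to\Delta$ is proper. By Ehresmann's
theorem, $T$ is a bundle over $\Delta^*=\Delta\setminus\{0\}$, and
$\partial T$ is a bundle over all of $\Delta$. By Lemma \ref{pencil},
$\partial T$ is not empty. So $h$ has a continuous section
$\Delta\to\partial T$.

Let $U$ be the component of the preimage of $T$ in $\tX$ that contains
$x$. It is a covering of $T$, the lift of $h$ to $U$ is $f$, and the
section lifts to $U$. Thus
$$
f:U\setminus f^{-1}(0)\to\Delta^*
$$
is a bundle with a section. Its total space is connected, because a
complex hypersurface does not disconnect the interior of $U$. The
monodromy therefore permutes the components of a fiber transitively, and
it fixes the one that meets the section. So the fibers are connected.
Hence so is $U\cap Y_0$, which is the part of the bundle over a half disk.
\end{proof}

\begin{proposition}\label{connected}
If $\re\ell(\Gamma)$ is infinite cyclic and $\omega$ does not come from a
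pencil, then every $Y_c$ is connected.
\end{proposition}

\begin{proof}
Suppose $y$ and $y'$ lie in different components of some sublevel set. Let
$c$ be the infimum, over paths from $y$ to $y'$, of the maximum of $\re f$
on the path. Then $y$ and $y'$ lie in different components of $Y_c$, but
in the same component of $Y_{c+\epsilon}$ for every $\epsilon>0$.

Give $\tX$ the metric lifted from $X$. Enlarge each component $\Omega$ of
$Y_c$ to
$$
\Omega^+=\{x\in\tX:
\mathrm{dist}(x,\Omega)<\mathrm{dist}(x,Y_c\setminus\Omega)\}.
$$
These open sets are pairwise disjoint. A point with $\re f=c$ lies in the
closure of $Y_c$, since $f$ is an open map, and by Lemma \ref{local} it
has a neighborhood meeting only one $\Omega$. So the $\Omega^+$ cover
$\{\re f\le c\}$.

The complement $E$ of their union is closed and invariant under
$\Gamma_0=\ker(\re\ell)$. The function $\re f$ is proper on the infinite
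cyclic covering $\tX/\Gamma_0$ of $X$. Hence $\re f(E)$ is a closed subset
of $\R$, and it is contained in $(c,\infty)$. It follows that the
$\Omega^+$ cover some $Y_{c+\epsilon}$. They separate $y$ from $y'$ there,
a contradiction.
\end{proof}

\subsection{Characters that are not integral.}

The next lemma is the link between valuations and the invariant of Bieri,
Neumann and Strebel \cite{BNS} that Delzant \cite{Del} obtains from the
Bruhat--Tits tree.

\begin{lemma}\label{valuation}
Let $K$ be a complete discretely valued field. Let $\rho:\Gamma\to K^*$ be
a character with $|\rho|$ nontrivial and $H^1(\Gamma,\rho)\ne0$. Then the
form $\omega$ with $\re\ell=\log|\rho|$ comes from a pencil.
\end{lemma}

\begin{proof}
If not, every $Y_c$ is connected by Proposition \ref{connected}. Take
$z\in C^1(\Gamma,\rho)$ and a relatively compact open set $O$ whose
translates cover $\tX$. Put
$$
E_c=\{z(\gamma):\gamma O\text{ meets }Y_c\}\subset K.
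$$
Suppose $\gamma O$ meets both $Y_c$ and $\gamma'O$. Then
$|\rho(\gamma)|e^{-c}$ is bounded in terms of $O$, and
$\gamma^{-1}\gamma'$ belongs to a fixed finite set. Therefore
$$
|z(\gamma')-z(\gamma)|=|\rho(\gamma)|\,|z(\gamma^{-1}\gamma')|\le\kappa e^c,
$$
with $\kappa$ independent of $\gamma$, $\gamma'$ and $c$. Since $Y_c$ is
connected, any two translates that meet it are joined by a chain of
overlapping translates that meet it. By the ultrametric inequality, $E_c$
has diameter at most $\kappa e^c$.

The sets $E_c$ are nested and nonempty, so they converge to a point of $K$
as $c\to-\infty$. The action defined by $z$ satisfies
$\gamma\cdot E_c=E_{c+\log|\rho(\gamma)|}$, so it fixes this point. As $z$
was arbitrary, $H^1(\Gamma,\rho)=0$, contrary to assumption.
\end{proof}

We recall the standard effect of a pencil $p:X\to C$ on fundamental
groups. The image $N\subset\Gamma$ of the fundamental group of a regular
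fiber is finitely generated and normal, and
\begin{equation}\label{orb}
\Gamma/N=\Big\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_n\ :\
\prod_j[a_j,b_j]\prod_kc_k,\ \ c_1^{m_1},\dots,c_n^{m_n}\Big\rangle.
\end{equation}
Indeed, $p$ is a bundle over the complement of $n$ points of $C$. The
fundamental group of this bundle, modulo that of the fiber, is the group
of the punctured surface. Restoring the missing fibers kills a meridian of
each of their irreducible components. For a component of multiplicity $m$
over the $k$th point, the meridian maps to a conjugate of $c_k^m$. So
(\ref{orb}) holds, with $m_k$ the greatest common divisor of the
multiplicities in the $k$th fiber.

\begin{proposition}\label{nonintegral}
Let $i\ge1$, and let $\rho\in W_i(\Gamma)$ have algebraic values, not all
of them algebraic integers. Then $\rho$ lies on a rational plane contained
in $W_i(\Gamma)$.
\end{proposition}

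\begin{proof}
The values of $\rho$ generate a number field, which has a nonarchimedean
completion $K$ in which $|\rho|$ is nontrivial. By Lemma \ref{fox},
dimensions at $\rho$ may be computed over $K$ or over $\C$. Lemma
\ref{valuation} gives a pencil, and $|\rho|=1$ on $N$ because $\omega$
restricts to zero on the fibers.

We first descend to $\Gamma/N$, working over $K$. Each
$z\in C^1(\Gamma,\rho)$ is bounded on the finitely generated group $N$, by
the ultrametric inequality. For $\nu\in N\cap\ker\rho$ we have
$z(\gamma\nu\gamma^{-1})=\rho(\gamma)z(\nu)$ for all $\gamma$, which
forces $z(\nu)=0$. Thus $N\cap\ker\rho$ acts trivially on $K$. This
subgroup contains $[\Gamma,N]$, so the actions of $N$ and $\Gamma$
commute. If some $\nu\in N$ had $\rho(\nu)\ne1$, its unique fixed point
would be fixed by $\Gamma$. This would hold for every $z$, whereas
$H^1(\Gamma,\rho)\ne0$. Hence $N\subset\ker\rho$ and
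$C^1(\Gamma,\rho)=C^1(\Gamma/N,\rho)$.

Let $P$ be the set of complex characters $\sigma$ of $\Gamma/N$ with
$\sigma(c_k)=\rho(c_k)$ for all $k$. The $\rho(c_k)$ are roots of unity
and the values on the $a_j,b_j$ are free, so $P$ is a rational plane
through $\rho$. Let $e$ be the number of $k$ with $\rho(c_k)\ne1$.

For $\sigma\in P$ we count crossed homomorphisms using (\ref{orb}). The
relation $c_k^{m_k}$ imposes $z(c_k)=0$ if $\rho(c_k)=1$, and no condition
otherwise. This leaves $2g+e$ parameters. The long relation is one linear
equation, in which $z(a_j)$ and $z(b_j)$ have coefficients $1-\sigma(b_j)$
and $\sigma(a_j)-1$. At $\sigma=\rho$ these are not all zero, since $\rho$
has infinite order. Therefore
$$
\dim C^1(\Gamma,\sigma)\ \ge\ 2g+e-1\ =\ \dim C^1(\Gamma,\rho)\ >\ i,
$$
and $P\subset V_i(\Gamma)\subset W_i(\Gamma)$.
\end{proof}

\subsection{Roots of unity.}

\begin{theorem}\label{main}
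Let $\Gamma$ be a K\"ahler group and let $i\geq 0$. Every irreducible
component of $V_i(\Gamma)$ or of $W_i(\Gamma)$ is a rational plane, and its
ideal is generated by binomials $t^\lambda-u_\lambda$ with $u_\lambda$ a
root of unity.
\end{theorem}

\begin{proof}
By Lemma \ref{fox} it is enough to treat a component $V$ of $W_i(\Gamma)$.
Since $W_0(\Gamma)=\chargp\Gamma$, we may take $i\ge1$. Let $L$ and
$u_\lambda$ be as in Theorem \ref{binomial}. As $W_i(\Gamma)$ is defined
over $\Q$, its components are defined over $\overline\Q$ and are permuted
by the Galois group. Choose $\rho\in V$ with algebraic values, lying on no
other component.

If some value of $\rho$ is not an algebraic integer, then the rational
plane of Proposition \ref{nonintegral}, being irreducible, lies in $V$. So
$V$ contains a character of finite order, and the $u_\lambda$ are roots of
unity.

Otherwise each $u_\lambda=\rho(\lambda)$ is an algebraic integer. Each of
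its conjugates is the constant value of $t^\lambda$ on a conjugate
component, and so has absolute value $1$ by Theorem \ref{binomial}. By
Kronecker's theorem, such an algebraic integer is a root of unity.

Finally, $\ab(\Gamma)/L$ is free, so $\ab(\Gamma)\cong L\oplus\Z^d$. By
Theorem \ref{binomial}, $V=\{u\}\times(\C^*)^d$, where $u$ is the
character $\lambda\mapsto u_\lambda$ of $L$. We have just seen that $u$ has
finite order.
\end{proof}

\section{Applications.}

\subsection{Groups that are not K\"ahler.}

Let $R=[x_1,x_{g+1}]\cdots[x_g,x_{2g}]$. We obtain the obstruction of
\cite[Proposition 4.3.4]{Hir} by the computation given there.

\begin{corollary}
Let $\Gamma=\langle x_1,\dots,x_{2g}:S_1,\dots,S_s\rangle$, where
$S_j=\prod_kv_{jk}Rv_{jk}^{-1}$ for some words $v_{jk}$, and let
$p_j=\sum_k\ab(v_{jk})$. If $\Gamma$ is K\"ahler, then each component of
the zero set $V(p_1,\dots,p_s)\subset(\C^*)^{2g}$ is a rational plane, and
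so has a binomial ideal.
\end{corollary}

\begin{proof}
Since $\ab(R)=1$, we have $\chargp\Gamma=(\C^*)^{2g}$, and the $j$th column
of $M$ is $p_j$ times the vector of partials of $R$. These partials are
the $\pm(t_k-1)$, which vanish together only at $\chargp1$. Hence
$V_{2g-1}(\Gamma)=V(p_1,\dots,p_s)\cup\{\chargp1\}$, and Theorem
\ref{main} applies.
\end{proof}

\heading{Example.} As in \cite{Hir}, take $g\ge3$, $p_1=t_1+\dots+t_g$ and
$p_2=t_{g+1}+\dots+t_{2g}$. The zero set is irreducible, and no ratio of
two distinct coordinates is constant on it. If it were a translate of a
subtorus, $p_1$ would give a linear relation among distinct characters of
that subtorus. So $\Gamma$ is not K\"ahler. This conclusion needs only
sections 2 and 3.

\end{document}
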